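\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\bO}{\mathbb O}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathbf e}
\newcommand{\fe}{\mathfrak e}
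\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{On the character of free alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero, we compute the multiplicity of an irreducible $GL(V)$-module in the proper part of the free alternative algebra for all Young diagrams except those within a bounded number of boxes of a single column. For each finite number of generators, only finitely many diagrams are left out. The answer comes from three algebras: the free associative algebra, the octonions, and a nonassociative deformation of the Grassmann envelope of the matrix superalgebra $M_{1|1}$. It follows that every free alternative algebra of finite rank has a rational Hilbert series. We also find the growth of the radical, and the dimensions of the alternative operad up to an error $O(n^c2^n)$.
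\end{abstract}

\maketitle

\section*{Introduction}

An algebra is called alternative if its associator $(a,b,c)=(ab)c-a(bc)$ vanishes whenever two of the arguments coincide. The basic examples are associative algebras and the octonions, and there is a rich structure theory \cite{ZSSS}. The size of \emph{free} alternative algebras, however, is known in very few cases. On two generators the free algebra is associative, by Artin's theorem. Iltyakov \cite{Il84} found a basis for three generators, and Shestakov and Zhukavets \cite{SZ} found one for the superalgebra on one odd generator. The first dimensions $1,2,7,32,175,1080$ of the multilinear components $\Alt(n)$ were obtained by computer \cite{DZ}.

Following the work of Kashuba and Mathieu on Jordan algebras \cite{KM}, Shang \cite{Shang} made a homological conjecture that would determine the characters of all free alternative algebras. Dotsenko \cite{Dot} disproved it, and to our knowledge no other formula has been proposed. The main difficulty is the radical. By a theorem of Shestakov \cite{Sh75} it consists of the common identities of associative algebras and of the octonions, and by a theorem of Zelmanov and Shestakov \cite{ZS} it is nilpotent, but neither result says how large it is.

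We show that one more algebra, denoted by $\bS$, detects almost all of the radical, and we deduce a character formula valid for any number of generators (Theorem~\ref{th:main}). The formula has a remainder term that we bound but do not compute. In each finite rank, that term affects the proper polynomials in finitely many degrees only. It follows that the Hilbert series of every free alternative algebra of finite rank is rational, and that
\[
\dim\Alt(n)=n!+a_{n+1}-\frac1{n+2}\binom{2n+2}{n+1}+\binom{2n}{n+3}+\frac12\binom{2n}{n}+O(n^c2^n),
\]
where $a_n$ is the dimension of the space of $G_2$-invariants in the $n$-th tensor power of the octonions. The last two binomial terms are the contribution of the radical.

Two techniques in the proof are borrowed from the theory of polynomial identities. Realizing invariants of a finite-dimensional algebra by substitutions, so as to obtain a noetherian module, goes back to Razmyslov \cite{Raz} and Kemer \cite{Ke91}; for alternative algebras, the closest results are the finite basis theorems of Iltyakov \cite{Il85,Il91}. Proving nilpotence by means of odd variables is the method of \cite{Ke91,ZS}. The algebra $\bS$ is an instance of the failure of the Wedderburn decomposition for alternative superalgebras, a subject studied by Pisarenko \cite{Pis}. No computer calculations are used.

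The plan is the following. Section~\ref{sec:main} introduces $\bS$ and states the results. Section~\ref{sec:operads} collects facts about modules over the alternative operad and about multiplication operators. In Section~\ref{sec:peirce} we find the identities of algebras with an idempotent. In Section~\ref{sec:thin} we deduce that our three algebras have few common identities. Section~\ref{sec:char} completes the proof, and Section~\ref{sec:rest} comments on the remainder term.

\section{Three algebras and the character formula}\label{sec:main}

The ground field $\kk$ has characteristic zero. Our statements are not affected by field extensions, so we take it algebraically closed. All algebras are unital, and $\Alt(V)$ is the free alternative algebra on a vector space $V$. A \emph{trace} on an alternative algebra is a linear map to a vector space that vanishes on commutators. It also vanishes on associators, since $6(a,b,c)=[[a,b],c]+[[b,c],a]+[[c,a],b]$.

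We realize the octonions $\bO$ as Zorn matrices, with $a,b\in\kk$ and $x,y\in\kk^3$:
\[
\begin{pmatrix}a&x\\y&b\end{pmatrix}\begin{pmatrix}a'&x'\\y'&b'\end{pmatrix}=
\begin{pmatrix}aa'+\langle x,y'\rangle&ax'+b'x-y\times y'\\a'y+by'+x\times x'&bb'+\langle y,x'\rangle\end{pmatrix}.
\]
The trace is $a+b$. Restricting $x,y$ to the first coordinate axis gives a subalgebra $\bH\cong M_2(\kk)$.

Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the Grassmann algebra on countably many generators, two of which are called $\eps,\eps'$. Let $\fe$ be the ideal $(\eps,\eps')$, so that $\fe^3=0$, and put $\kappa=1+\eps\eps'$. The algebra $\bS$ consists of the matrices with $a,b\in\Lambda_0$ and $x,y\in\Lambda_1$, multiplied by the rule
\[
\begin{pmatrix}a&x\\y&b\end{pmatrix}\begin{pmatrix}a'&x'\\y'&b'\end{pmatrix}=
\begin{pmatrix}aa'+xy'&ax'+b'x+\eps'yy'\\a'y+by'+\eps xx'&bb'+\kappa yx'\end{pmatrix}.
\]
Modulo $\fe$ this is the usual matrix product. In both $\bO$ and $\bS$ we denote the diagonal idempotents by $\e_1,\e_2$. One checks directly that $\tr=\kappa a-b$ is a trace on $\bS$ and that
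\[
\sigma\begin{pmatrix}a&x\\y&b\end{pmatrix}=\begin{pmatrix}\bar b&\kappa^{-1}\bar y\\\bar x&\bar a\end{pmatrix}
\]
is an automorphism, where the bar is the automorphism of $\Lambda$ exchanging $\eps$ and $\eps'$.

\begin{lemma}
The algebra $\bS$ is alternative.
\end{lemma}

\begin{proof}
The product is $\Lambda_0$-bilinear, so it suffices to take as arguments $\e_1$ and matrices with a single off-diagonal entry, which we denote by that entry. Up to $\sigma$, the nonzero associators are the following. The associators $(\e_1,x,x')=-(x,\e_1,x')=(x,x',\e_1)$ have the lower entry $\eps xx'$. The associators $(x,x',y)=-(x,y,x')=(y,x,x')$ have the upper entry $\eps'\eps xx'y$. Finally, $(x,x',x'')$ is the scalar $\eps xx'x''$. All these expressions are alternating.
\end{proof}

We consider three T-ideals $\cD\supset\cN\supset\cE$ of the free alternative algebra. The ideal $\cD$ is generated by associators, $\cN$ consists of the elements of $\cD$ that vanish on $\bO$, and $\cE$ consists of the elements of $\cN$ that vanish on $\bS$. As recalled above, $\cN$ is the radical, and it is nilpotent \cite{Sh75,ZS}.

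Characters of $GL(V)$ are written as symmetric functions of $t_1,t_2,\ldots$. We use the Schur functions $s_\lambda$, the elementary functions $e_k$, and $h=\prod_i(1-t_i)^{-1}$. For $B=\bO$ or $\bH$, let $\chi_B$ be the character of the space of polynomial maps $\mathrm{Hom}(V,B)\to B$ commuting with $\mathrm{Aut}(B)$. By the Molien--Weyl formula,
\[
\chi_B=\int\frac{\mathrm{Tr}(g|B)}{\prod_i\det(1-t_ig|B)}\,dg,
\]
the integral being over the compact group $G_2$ or $SO_3$ respectively. Put
\[
\nu=\sum_{k\ge1}e_ke_{k+3}+\frac12\sum_{k\ge3}e_k^2+(1-e_1+e_2-e_3)-\frac12(1-e_1+e_2)^2 .
\]
Call a series $\sum r_\lambda s_\lambda$ \emph{narrow} if there is a constant $c$ such that $|r_\lambda|\le c(1+|\lambda|)^c$ for all $\lambda$, and $r_\lambda=0$ whenever $\lambda$ has more than $c$ boxes outside its first column. We write $f\equiv g$ if $(f-g)/h$ is narrow.

\begin{theorem}\label{th:main}
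We have $\ch\cE\equiv0$, $\ \ch\cN\equiv h^2\nu$, and
\begin{equation}\label{eq:main}
\ch\Alt\equiv\frac1{1-e_1}+\chi_\bO-\chi_\bH+h^2\nu .
\end{equation}
\end{theorem}

A polynomial is \emph{proper} if it is killed by all derivations that send the generators to constants. The character of the space of proper polynomials is $\ch\Alt/h$ (see the proof of Lemma~\ref{lm:proper}). So there is a constant $c$, independent of the number of generators, such that \eqref{eq:main} gives the exact multiplicity in that space of every diagram with more than $c$ boxes outside the first column.

\begin{corollary}
There is a constant $c$ such that the following holds for every $d$.
\begin{enumerate}
\item The multigraded Hilbert series of $\Alt(\kk^d)$ is rational. It differs from the right-hand side of \eqref{eq:main} by $P_d/\prod_{i=1}^d(1-t_i)$, where $P_d$ is a polynomial of degree at most $d+c$.
\item A proper homogeneous polynomial of degree greater than $d+c$ in $d$ variables vanishes in all alternative algebras if and only if it vanishes in associative algebras, in $\bO$, and in $\bS$.
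\item For $d\ge4$, the component of degree $n$ of the radical of $\Alt(\kk^d)$ has dimension asymptotic to $\nu(1^d)\,n^{2d-1}/(2d-1)!$. For instance, $\nu(1^4)=7$.
\end{enumerate}
\end{corollary}

\begin{proof}
In $d$ variables a narrow series is a polynomial of degree at most $d+c$, and $\nu$ is a polynomial. The series $\chi_B$ is rational, because covariants form a finite module over the finitely generated algebra of invariants. Finally, for $d\ge4$,
\[
\nu(1^d)\ge d\tbinom d4-\tbinom{d-1}3+\tfrac12\tbinom d3^2-\tfrac12\tbinom{d-1}2^2>0. \qedhere
\]
\end{proof}

For $d\le3$ the polynomial $\nu$ is divisible by $\prod(1-t_i)$, in agreement with the vanishing of the radical in these ranks \cite{Il84}.

\begin{corollary}
The formula for $\dim\Alt(n)$ stated in the introduction holds for some constant $c$, and $\dim\cN(n)=\binom{2n}{n+3}+\frac12\binom{2n}n+O(n^c2^n)$.
\end{corollary}

\begin{proof}
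Take the coefficient of $t_1\cdots t_n$. For $\chi_B$ it is the dimension of the invariants in $B^{\otimes(n+1)}$, which for $\bH$ is a Catalan number. For $h^2\sum_{k\ge0}e_ke_{k+w}$ it is the coefficient of $z^w$ in $(2+z+z^{-1})^n$, that is, $\binom{2n}{n+w}$. The other terms of $h^2\nu$ and the remainder contribute $O(n^c2^n)$.
\end{proof}

The numbers $a_n=1,1,2,5,15,51,191,\ldots$ count set partitions without enhanced $3$-crossings \cite{BTWZ}, and are asymptotic to a constant times $8^nn^{-7}$ \cite{BMX}.

\section{Operads, modules, and multiplication operators}\label{sec:operads}

\subsection{Modules}
As in \cite{Dot}, we view $\Alt$ and its T-ideals as analytic functors $\cK(V)=\bigoplus_n\cK(n)\otimes_{\kk S_n}V^{\otimes n}$. They may be evaluated on superspaces; identities are then read in their multilinear form, with the Koszul sign rule. A functor \emph{lies in the hook} $(r|s)$ if $\lambda_{r+1}\le s$ for all $\lambda$ occurring in its character. Such a functor is zero as soon as it vanishes on $\kk^{r|s}$. The functor $S(V)^{\otimes r}\otimes\Lambda(V)^{\otimes s}$ lies in the hook $(r|s)$, and a tensor product of functors lying in hooks lies in a hook \cite{BR}.

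By a \emph{module} we mean a right module over the operad $\Alt$, that is, an analytic functor whose elements admit substitutions of polynomials for the variables. It is \emph{finitely generated} if it is spanned by the substitution instances of finitely many multilinear elements. We call a functor \emph{thin} if its multiplicities are bounded by a polynomial in $|\lambda|$ and its diagrams have a bounded number of boxes outside the first row and the first column.

\begin{lemma}\label{lm:proper}
If a thin module $\cK$ carries operators of left multiplication $L_v$ compatible with substitutions, then $\ch\cK\equiv0$.
\end{lemma}

\begin{proof}
The derivations $\partial_\phi\colon v\mapsto\phi(v)1$, for $\phi\in V^*$, commute, lower the degree, and satisfy $[\partial_\phi,L_v]=\phi(v)$. Let $\cK^p$ be their common kernel. Symmetrized products of the $L_v$ define a map $S(V)\otimes\cK^p\to\cK$ commuting with all $\partial_\phi$. It is bijective by induction on the degree and the polynomial Poincar\'e lemma. So $\ch\cK=h\ch\cK^p$. If $\lambda$ occurs in $\cK^p$, then $(n,\lambda_1,\lambda_2,\ldots)$ occurs in $\cK$ for large $n$. Hence $\ch\cK^p$ is narrow.
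\end{proof}

\subsection{Multiplication operators}
Let $U(B)$ be the universal multiplication algebra of an alternative algebra $B$. It is generated by the operators $L_a\colon z\mapsto az$ and $R_a\colon z\mapsto za$, and its modules are the unital alternative $B$-bimodules. The letters $T,T'$ stand for $L$ or $R$, and $U$ stands for $U(\Alt(V))$. Put
\[
\ad_a=L_a-R_a,\qquad \gamma(a,b)=[L_a,R_b],\qquad D_{a,b}=\ad_{[a,b]}-3\gamma(a,b).
\]
Then $\gamma(a,b)z=(a,b,z)$, and $D_{a,b}$ is the standard inner derivation. The following identities are classical \cite{BK,Sch}:
\begin{gather}
L_aL_b=L_{ab}-\gamma(a,b),\qquad R_aR_b=R_{ba}-\gamma(a,b),\label{eq:LL}\\
[D_{a,b},T_c]=T_{D_{a,b}c},\qquad D_{ab,c}+D_{bc,a}+D_{ca,b}=0,\label{eq:D}\\
\gamma(a,b)^2=L_{[a,b]}\gamma(a,b)=-R_{[a,b]}\gamma(a,b).\label{eq:BK}
\end{gather}
By \eqref{eq:LL}, the algebra $U$ is generated by the $T_v$ with $v\in V$, and the commutators $[T_a,T'_b]$ span the same space as $L_{[a,b]},R_{[a,b]},D_{a,b}$. We also use the fact \cite{BK} that $(ab,c,d)$ lies in the ideal generated by the associators of triples among $a,b,c,d$. It implies that $\cD(V)=U\cdot(V,V,V)$.

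Let $U_n$ be the span of the products of at most $n$ operators $T_a$.

\begin{lemma}\label{lm:U}
Let $B$ be generated by $V$, and let $n\ge3$. Modulo $U_{n-1}(B)$, the space $U_n(B)$ is spanned by the products $L_{a_1}\cdots L_{a_{n-1}}T_{a_n}$, these products are alternating in $a_1,\ldots,a_n$, and one may take $a_1,\ldots,a_{n-1}\in V$. The ideal generated by a subspace $M\subset B$ stable under inner derivations is $U_2M$. In particular, a finitely generated T-ideal is a finitely generated module.
\end{lemma}

\begin{proof}
In the associated graded algebra, $L_aL_b=R_aR_b=\frac13D_{a,b}$ is central and alternating, and $R_bL_a=L_aR_b+L_aL_b$. This gives the spanning set. Since $L_aL_bR_c=R_aR_bR_c$, the products are alternating. Any two arguments can therefore be moved to the first two places, where $D_{ab,c}=D_{a,bc}+D_{b,ca}$ applies. This transfers factors from $a_i$ to $a_n$ until $a_i\in V$. Finally, $U_n\subset U_{n-1}+\sum U_{n-2}D_{a,b}$ for $n\ge3$, so $U_nM=U_2M$ by induction.
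\end{proof}

Let $f$ be an element of a module, multilinear in $z_1,\ldots,z_m$ and possibly depending on $V$. For $u\in U$ we put $fu^{(i)}=f(\ldots,uz_i,\ldots)$. This is a right action of $U^{\otimes m}$; we say that $u^{(i)}$ acts \emph{on the $i$-th leg}. The alternative laws give
\begin{equation}\label{eq:push}
a(zz')=(az+za)z'-z(az'),\qquad (zz')a=z(az'+z'a)-(za)z'.
\end{equation}
By induction we obtain the following statement.

\begin{lemma}\label{lm:legs}
Multiplying a submonomial of a monomial $w\in\Alt(m)$ by $a$, on either side, amounts to acting on $w$ by a linear combination of the $T_a^{(i)}$ whose coefficients do not depend on $a$ and add up to $1$. The polynomials in $V,z_1,\ldots,z_m$ that are multilinear in the $z_i$ form the $U^{\otimes m}$-module generated by $\Alt(m)$. \qed
\end{lemma}

\subsection{The discriminant}
We call \emph{admissible} all automorphisms of $\bO$, and those automorphisms of $\bS$ that are products of the $\exp D_{\e_1,z}$ with $z$ off-diagonal. The latter are $\Lambda_0$-linear. Modulo $\fe$, the nilpotent derivation $D_{\e_1,z}$ is $\ad_{[\e_1,z]}$.

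\begin{lemma}\label{lm:delta}
A generic element $v$ of $\bO$ or $\bS$ is carried by an admissible automorphism to $\theta_1\e_1+\theta_2\e_2$ with $\theta_1-\theta_2$ invertible, and $\delta(v)=(\theta_1-\theta_2)^2$ is a quadratic form in the entries of $v$. For $n\ge3$ there are elements of $\cD$ whose values, on both algebras, are
\[
\delta(v)^n(z_1,z_2,z_3)\quad\text{and}\quad(\theta_1+\theta_2)\delta(v)^n(z_1,z_2,z_3).
\]
The first one is $(z_1,z_2,z_3)\Pi_n(v)$, where $s_i=(\ad_v^{(i)})^2$ and
\[
\Pi_n(v)=\sum_is_i^n-\frac12\sum_{i\ne j}s_i^{n-1}s_j+\frac13s_1s_2s_3\sum_is_i^{n-3}.
\]
\end{lemma}

\begin{proof}
For $\bO$ the first assertion is standard. Let $v\in\bS$ have entries $a,x,y,b$ with $a-b$ invertible. We have $D_{\e_1,z}\e_1=-z$. So if $z$ is the off-diagonal part of $v$ divided by $a-b$, then $\exp D_{\e_1,z}$ moves that part into a higher power of the nilpotent ideal $(x,y)$, and after finitely many steps $v$ is diagonal. Solving $(v-\theta_1)(v-\theta_2)=0$ gives $\theta_1+\theta_2=a+b+\frac{1+\kappa}{a-b}xy$ and $\delta(v)=(a-b)^2-2\eps\eps'xy$.

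For diagonal $v$, the operator $\ad_v^2$ is zero on diagonal matrices and $\delta(v)$ on off-diagonal ones. If $k$ of the $z_i$ are off-diagonal and the others are diagonal, $\Pi_n(v)$ acts as $\bigl(k-\binom k2+\binom k3\bigr)\delta(v)^n$. This equals $\delta(v)^n$ unless $k=0$, in which case the associator vanishes. The second element is obtained by differentiating along $v\mapsto v+tv^2$, which multiplies $\delta(v)$ by $(1+t\theta_1+t\theta_2)^2$.
\end{proof}

\section{Alternative algebras with an idempotent}\label{sec:peirce}

Let $B=\bigoplus B_{ij}$ be the Peirce decomposition for orthogonal idempotents $\e_i$ with sum $1$. Recall \cite[Ch.~III]{Sch} that $B_{ij}B_{jk}\subset B_{ik}$ and $B_{ij}B_{ij}\subset B_{ji}$, that all other products vanish, and that $x^2=0$ for $x\in B_{ij}$ with $i\ne j$. If an associator of homogeneous elements is nonzero, then either its arguments lie in one $B_{ii}$, or two of them lie in one $B_{ij}$ with $i\ne j$ and the third involves no other index. Indeed, in every other case the arguments can be ordered so that both bracketings vanish.

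In this section $a,b,x,y$ denote elements of $B_{11},B_{22},B_{12},B_{21}$ respectively. Every formula has a \emph{dual}, obtained by exchanging the indices $1$ and $2$. Skew-symmetry of the associator gives
\begin{gather}
(ax)x'=x(ax')=(xx')a,\qquad (xb)x'=x(x'b)=b(xx'),\label{eq:P1}\\
(xx')y=x(yx')-(xy)x',\label{eq:P2}\\
x_1(x_2x_3)\text{ and }(x_1x_2)x_3\text{ are alternating in }x_1,x_2,x_3.\label{eq:P3}
\end{gather}
Given a trace on $B$, put $\omega(x_1,x_2,x_3)=\tr(x_1(x_2x_3))$ and $\omega'(y_1,y_2,y_3)=\tr(y_1(y_2y_3))$.

\begin{lemma}\label{lm:two}
Let $f\in\cD(m)$, and let $z_0,\ldots,z_m\in B$ be homogeneous and not all in one $B_{ii}$. If their Peirce components involve more than two indices, then $\tr(f(z_1,\ldots,z_m)z_0)=0$. If they involve the indices $1,2$ only, this trace is a linear combination of values of $\omega$ and $\omega'$.
\end{lemma}

\begin{proof}
The trace is a combination of expressions $\tr((w_1,w_2,w_3)w_4)$, where the $w_k$ are monomials that together contain every $z_l$. Such an expression changes sign under the cyclic shift, so it is alternating in all four arguments. If it is nonzero, all $w_k$ lie in $\e B\e$, where $\e=\e_i$ or $\e=\e_i+\e_j$ according to the two cases above.

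Put $X=\e B(1-\e)$ and $Y=(1-\e)B\e$. If some $z_l$ is not in $\e B\e$, then one of the $w_k$, say $w_4$, lies in the ideal generated by $1-\e$, whose intersection with $\e B\e$ is $XY$. But $X$ is an associative left $\e B\e$-module, so $(w_1,w_2,w_3)X=0$ and the expression vanishes. Hence all $z_l$ lie in $\e B\e$. This excludes $\e=\e_i$ and proves the first claim. In the remaining case two of the $w_k$ lie in $B_{12}$, or two lie in $B_{21}$. An associator with two arguments in $B_{12}$ lies in $B_{12}^2B+BB_{12}^2$, and $\tr(B_{12}^2B)$ is spanned by values of $\omega$.
\end{proof}

Now let $F$ be the alternative algebra freely generated by an idempotent $\e_1=1-\e_2$ and by spaces $V_1\subset F_{11}$, $V_2\subset F_{22}$, $X\subset F_{12}$, $Y\subset F_{21}$. Equip it with the trace $F\to F/[F,F]$, and let $K$ be the span of the values of $\omega$ and $\omega'$. Elements of $K$ can be evaluated on $\bO$ and on $\bS$.

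\begin{proposition}\label{prop:K}
Consider a multilinear component of $K$ with $i$ variables from $X$, $j$ variables from $Y$, and any number of variables from $V_1,V_2$. Its elements vanishing on $\bO$ form a space of dimension one if $i-j\in\{3,-3,0\}$ and $i+j\ge5$, and of dimension zero otherwise. In the first case, a suitable generator takes on $\bS$ the value $\eps$, $\eps'$, or $\eps\eps'$ respectively, times the product of the entries of the variables. In particular, an element of $K$ vanishing on $\bO$ and on $\bS$ is zero.
\end{proposition}

\begin{proof}
\step{Step 1: a module over a commutative algebra.}
Let $M$ be the vector space generated by symbols $\omega(x_1,x_2,x_3)$ and $\omega'(y_1,y_2,y_3)$, trilinear and alternating in $x_k\in F_{12}$ and in $y_k\in F_{21}$, subject to the following relations and their duals:
\begin{enumerate}
\item[(a)] $\omega(ax_1b,x_2,x_3)=\omega(x_1,ax_2b,x_3)$;
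\item[(b)] $\omega(y_1y_2,x_1,x_2)=\omega'(x_1x_2,y_1,y_2)$; we call this element $\mu(x_1,x_2;y_1,y_2)$;
\item[(c)] $\omega((x_1(x_2x_3))x_4,x_5,x_6)$ and $\omega(x_4((x_2x_3)x_1),x_5,x_6)$ are unchanged by the exchange of $(x_1,x_2,x_3)$ with $(x_4,x_5,x_6)$.
\end{enumerate}
These relations hold in $K$. For (a), note that $\omega(ax_1,x_2,x_3)=\tr(a\cdot x_1(x_2x_3))$ and $\omega(x_1b,x_2,x_3)=\tr(b\cdot(x_2x_3)x_1)$ are alternating. Relations (b) and (c) are cases of $\tr(uv)=\tr(vu)$. So $M$ maps onto $K$, and it suffices to prove the proposition for $M$.

Let $a\in F_{11}$ and $b\in F_{22}$ act on $M$ by multiplying one argument of a symbol. By (a) and \eqref{eq:P1}, these operators are well defined on the space presented by (a) and (b). They commute, since they can be applied to different arguments. Let $Z$ be the algebra they generate, let $P(x,y),Q(x,y)\in Z$ be the operators of $xy$ and $yx$, and put $G=\frac12(P+Q)$, $H=\frac12(P-Q)$. By \eqref{eq:P2} and (b),
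\[
Q(x_1,y)\omega(x_0,x_2,x_3)-P(x_0,y)\omega(x_1,x_2,x_3)=\omega'(x_2x_3,x_0x_1,y).
\]
The right-hand side is skew-symmetric in $x_0,x_1$, and it changes sign under the even permutation $(02)(13)$. Symmetrizing in $x_0,x_1$, and then separately alternating over $x_0,\ldots,x_3$, we find that
\begin{gather}
H(x_0,y)\,\omega(x_1,x_2,x_3)\ \text{ is alternating in }x_0,x_1,x_2,x_3,\label{eq:H}\\
G(x_0,y)\,\omega(x_1,x_2,x_3)=\sum_{k=1}^3G(x_k,y)\,\omega(x_1,x_2,x_3)\big|_{x_k\to x_0},\label{eq:G}
\end{gather}
where the replacement is made inside $\omega$. These formulas allow one to move any first argument of $G$ or $H$ inside $\omega$. Together with their duals and the equalities $P(x,by)=P(xb,y)$, $Q(x,ya)=Q(ax,y)$, they show that
\[
G(axb,y)=G(x,bya)=ab\,G(x,y)\quad\text{in }Z,
\]
and likewise for $H$. In particular the relations (c) span a $Z$-submodule, so $Z$ acts on $M$.

We also have $G(x,y)H(x',y')=0$. Indeed, let $\vartheta_k$ be $(-1)^kG(x_k,y)$ times the alternating expression $H(\cdot,y')\omega(\cdot,\cdot,\cdot)$ in the other four of $x_0,\ldots,x_4$. By \eqref{eq:G}, any four of the five $\vartheta_k$ add up to zero, so all vanish. The dual argument applies to $\omega'$.

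\step{Step 2: generators.}
By \eqref{eq:P1}, \eqref{eq:P2} and induction on the degree, $F_{12}=F_{11}(X+YY)F_{22}$, and dually. By \eqref{eq:P3}, $G(y_1y_2,x_1x_2)=G(x_1,x_2(y_1y_2))$. By the dual of \eqref{eq:P2} this is a polynomial in the $G(x_k,y_l)$ and $H(x_k,y_l)$, and the same holds for $H(y_1y_2,x_1x_2)$. Hence $Z$ is generated by $V_1$, $V_2$ and the following operators, with arguments in $X$ and $Y$:
\begin{gather*}
G(x,y),\qquad \Delta=G(x_1,x_2x_3),\qquad \Delta'=G(y_2y_3,y_1),\\
H(x,y),\qquad \nabla=H(x_1,x_2x_3),\qquad \nabla'=H(y_2y_3,y_1).
\end{gather*}
Here $\Delta,\Delta',\nabla,\nabla'$ are alternating, by \eqref{eq:P3}. Further, $\omega(y_1y_2,y_3y_4,x)=\omega'((y_3y_4)x,y_1,y_2)$ lies in $Z\omega'(Y,Y,Y)$ for all $x\in F_{12}$ and $y_k\in Y$. So $M$ is generated over $Z$ by the elements $\omega,\omega',\mu$ with arguments in $X$ and $Y$.

\step{Step 3: the part detected by $\bS$.}
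Let $\fh\subset Z$ be the ideal generated by all values of $H$. By \eqref{eq:H}, $\nabla(x_1,x_2,x_3)\omega(x_4,x_5,x_6)$ is alternating in all six arguments from $F_{12}$, so it vanishes by (c). Thus $\nabla\omega=\nabla\mu=0$, and dually. Also, by \eqref{eq:H},
\[
\nabla'(y_1,y_2,y_3)\,\omega(x_1,x_2,x_3)=-H(x_1,y_1)\,\mu(x_2,x_3;y_2,y_3),
\]
and dually. Since $GH=0$, the space $\fh M$ is spanned over $S(V_1\oplus V_2)$ by the products of $k\ge1$ operators $H(x,y)$ with one of $\omega,\omega',\mu$. By \eqref{eq:H}, its dual, and the commutativity of $Z$, such a product is alternating in all its variables from $X$, and in all its variables from $Y$. So the multilinear components of $\fh M$ have dimension at most one, and they occur only for the pairs $(i,j)$ in the statement.

On $\bO$ we have $H=0$. On $\bS$ the elements $\omega,\omega',\mu$ take the values $\pm\eps x_1x_2x_3$, $\pm\eps'y_1y_2y_3$, $\pm\eps\eps'x_1x_2y_1y_2$, and $H(x,y)$ multiplies these by $xy$. It remains to prove that evaluation on $\bO$ is injective on $M/\fh M$.

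\step{Step 4: the part detected by $\bO$.}
Variables from $V_1,V_2$ act on $\bO$ as independent scalars, so we may assume $V_1=V_2=0$. Suppose first that $X,Y$ have bases $x_1,x_2,x_3$ and $y_1,y_2,y_3$. With indices modulo $3$, put $g_{ij}=G(x_i,y_j)$ and $\mu_{ij}=\mu(x_{i+1},x_{i+2};y_{j+1},y_{j+2})$. Formula \eqref{eq:G} with $x_0=y_{j+1}y_{j+2}$ and $y=y_l$, and its dual, give
\begin{equation}\label{eq:GN}
\sum_ig_{il}\mu_{ij}=\delta_{jl}\Delta'\omega,\qquad \sum_jg_{lj}\mu_{ij}=\delta_{il}\Delta\omega'.
\end{equation}
In particular $\Delta'\omega=\Delta\omega'$. Taking $y=x_{l+1}x_{l+2}$ instead gives $\Delta\mu_{lj}\in\kk[g]\omega$ modulo $\fh M$, and dually. Hence
\[
M/\fh M=\kk[g,\Delta]\omega+\kk[g,\Delta']\omega'+\sum\kk[g]\mu_{ij}.
\]
On $\bO$, the $g_{ij}$ are algebraically independent, $\omega,\Delta,\omega',\Delta'$ are determinants up to sign, and the $-\mu_{ij}$ are the cofactors of $(g_{ij})$. The three summands, and the different powers of $\Delta$ or $\Delta'$ in them, are separated by the difference of the degrees in $X$ and $Y$. The syzygies among the cofactors of a generic matrix are generated by those which say that its two products with the adjugate are scalar matrices \cite{GN}. They hold in $M$ by \eqref{eq:GN}. So evaluation is injective in this case.

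The general case follows once we know that every multilinear element of $M/\fh M$ is killed by alternation over four variables from $X$, and dually. Consider a monomial in $G,\Delta,\Delta'$ times a symbol $\omega$; this includes $\mu$. Every variable from $X$ outside $\omega$ may be taken to be the first argument of a factor $G(\cdot,y)$ with $y\in F_{21}$. Suppose that $k\le3$ of the four chosen variables are arguments of $\omega$, and apply \eqref{eq:G} to another one. After alternation, $k+1$ times our element becomes a sum of $3-k$ elements with $k+1$ chosen variables inside $\omega$. By descending induction on $k$, it is zero. The dual statement holds for $\omega'$ and $Y$.

Finally, consider a monomial times $\omega'$. If it contains $\Delta$, we use $\Delta\omega'=\Delta'\omega$. Otherwise the four variables lie in four factors $G(x,y)$. Alternating them is then the same as alternating the four corresponding variables from $Y$, which gives zero.
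\end{proof}

We now remove the idempotent. Consider the following condition on a module $\cK$, in which $v$ is a new even variable.
\begin{enumerate}
\item[(E1)] Every multilinear $f\in\cK$ is killed by a power of $T_v^{(i)}-T'^{(j)}_v$, for all $i,j,T,T'$.
\end{enumerate}

\begin{proposition}\label{prop:E1}
The ideal $\cE$ satisfies \textup{(E1)}. Moreover, for every multilinear $f\in\cE$ we have $\ad_v^kf=0$ for some $k$.
\end{proposition}

\begin{proof}
Let $f\in\cE(m)$. We first show that $f(z_1,\ldots,z_m)=0$ whenever the $z_i$ are Peirce homogeneous elements of an alternative algebra $B$ and are not all in one $B_{ii}$. The split null extension of $B$ by its dual bimodule $B^*$ is alternative, and it has the trace $b+\phi\mapsto\phi(1)$. By Lemma~\ref{lm:two} and Proposition~\ref{prop:K}, $\phi(f(z))=\tr(f(z)\phi)=0$ for every homogeneous $\phi\in B^*$, as required.

Let $\mathcal F$ be the space of polynomials in $v,z_1,\ldots,z_m$ that are multilinear in the $z_i$. By Lemma~\ref{lm:legs}, it is a finite module over the commutative algebra $C=\kk[L_v^{(i)},R_v^{(i)}]$. Let $\mathfrak m\subset C$ be the ideal of a point whose $2m$ coordinates are not all equal. Fix $n$, and put $\varphi(v)=\prod(v-c)^n$, where $c$ runs over the values at this point of the finitely many linear forms in Lemma~\ref{lm:legs}. The ideal generated by $\varphi(v)$ meets $\mathcal F$ inside $\mathcal F\mathfrak m^n$. Modulo that ideal, $\kk[v]$ contains orthogonal idempotents $\e_c$ with sum $1$. If $c,c'$ are the values of $L_v^{(i)},R_v^{(i)}$, the substitution $z_i\mapsto\e_cz_i\e_{c'}$ acts as the identity on $\mathcal F/\mathcal F\mathfrak m^n$. By the first paragraph, $f\in\mathcal F\mathfrak m^n$.

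As $n$ is arbitrary, $f$ vanishes in the localization $\mathcal F_{\mathfrak m}$. So $fC$ is supported on the line where all coordinates are equal, which is (E1). Next, $\ad_v$ commutes with $C$ and acts on each monomial $w$ as a linear form $\ell_w$ vanishing on that line. Since $\prod_w(\ad_v-\ell_w)$ kills $\mathcal F$, the operator $\ad_v$ is nilpotent on $f$.
\end{proof}

\section{The common identities of the three algebras}\label{sec:thin}

The goal of this section is the following result.

\begin{theorem}\label{th:thin}
The ideal $\cE$ is thin.
\end{theorem}

The exponents in (E1) depend on $f$. To make them uniform, we show in Proposition~\ref{prop:fg} that $\cE$ is finitely generated. The theorem then follows from the criterion of Proposition~\ref{prop:crit}, which will be used again in Section~\ref{sec:char}.

\subsection{The ideal \texorpdfstring{$\cE$}{E} is finitely generated}
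The value of a polynomial on $\bO$ is a $G_2$-covariant, an element of $(S(V\otimes\bO^*)\otimes\bO)^{G_2}$. Its value on $\bS$ is a matrix over $\cA[\eps,\eps']$, where
\[
\cA=S(V)\otimes S(V)\otimes\Lambda(V)\otimes\Lambda(V)
\]
is generated by the diagonal entries $p(v),q(v)$ and the off-diagonal entries $x(v),y(v)$ of the variables. Give $p,q,x,y,\eps,\eps'$ the weights $0,0,1,-1,-3,3$. The diagonal entries of the value then have weight $0$, the upper entry has weight $1$, and the lower entry has weight $-1$. We call $G_2$-covariants, and matrices with these weights, \emph{operations} on $\bO$ and on $\bS$. They form functors lying in the hook $(8|2)$.

In this subsection $V=\kk^{8|2}$. Choose even elements $v_1,\ldots,v_s$ of $V+[V,V]\subset\Alt(V)$ whose sixth powers span the sixth symmetric power of the even part of that space. Let $\cR$ be the algebra generated by $L_v,R_v$ for $v\in V$ and by the scalars $\delta(v_i)^3$. Each generator is regarded as a pair of endomorphisms, of $\bO$ and of $\bS$, with polynomial coefficients.

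\begin{lemma}\label{lm:noeth}
The algebra $\cR$ is left noetherian and finitely presented. The operations on $\bO$ and on $\bS$ in the variables $V$ form finitely generated $\cR$-modules.
\end{lemma}

\begin{proof}
A subdirect product of two left noetherian algebras is left noetherian, so we may treat $\bO$ and $\bS$ separately. Let $\mathcal B\supset\cR$ be the algebra of all endomorphisms with polynomial coefficients that are $G_2$-invariant or, respectively, have weight zero. Evaluation at $1$ maps $\mathcal B$ onto the operations. It suffices to filter $\mathcal B$ so that $\gr\mathcal B$ is a finite left module over a finitely generated commutative subalgebra of $\gr\cR$.

For $\bO$, filter by the degree in the traces of the variables. Then $\gr\cR$ contains $\tr(v)$, which is the leading term of $2L_v$, and the $\delta(v_i)^3$, which do not involve these traces. The $G_2$-invariants of several octonions are generated by their traces and by the scalar products between their traceless parts and their commutators \cite{Schw}. So the common zeros of our elements form the null cone. By Hilbert's theorem, $\mathcal B$ is finite over the algebra generated by the even ones among them.

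For $\bS$, filter by the powers of the nilpotent ideal generated by the odd coordinates, including $\eps,\eps'$. For even $v\in V$ and odd $\xi\in V$, the lowest terms of $L_v$, $\delta(v)^3$ and $L_{\xi^2}$ are a diagonal operator with eigenvalues $p(v),q(v)$, the scalar $(p(v)-q(v))^6$, and the scalar $\pm x(\xi)y(\xi)$. The scalars $p(v)$, $q(v)$, $x(\xi)y(\eta)$ are integral over the commutative algebra generated by these terms, and $\gr\mathcal B$ is finite over the algebra of those scalars.

Finally, the span of the $\delta(v_i)^3$ is graded by the degree in $V$. So $\cR$ is a connected graded left noetherian algebra. Hence $\mathrm{Tor}_2^{\cR}(\kk,\kk)$ is finite-dimensional, and $\cR$ is finitely presented.
\end{proof}

\begin{proposition}\label{prop:fg}
The T-ideal $\cE$ is finitely generated.
\end{proposition}

\begin{proof}
Let $\cE_n$ be the T-ideal generated by the elements of $\cE$ of degree at most $n$.

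\step{Step 1: reduction to $V$.}
Let $\Gamma$ be the alternation of $\gamma(a_1,a_2)\cdots\gamma(a_7,a_8)$. It vanishes on $\bO$ because $\dim\bO/\kk=7$, and on $\bS$ because $\fe^3=0$. So $\Gamma z\in\cE$. By Lemma~\ref{lm:U}, $U=U_8$ modulo the values of $\Gamma$.

Consider an element of $\cD(m)$ and mark $27$ of its variables. Since $\cD=U\cdot(V,V,V)$, Lemma~\ref{lm:legs} writes it as a sum of terms $w(u_0c,u_1z_1,u_2z_2,\ldots)$. Here $c$ is an associator of three variables, the $z_i$ are the marked variables not in $c$, and the $u_i$ involve unmarked variables only. Modulo $\cE_9$ we may take $u_i\in U_8$. Each term then comes from an element of $\cD$ of bounded degree by a substitution that does not involve the marked variables.

The central idempotent of $\kk S_{27}$ for the diagram $(3^9)$, acting on the marked variables, commutes with such substitutions. It sends $\cD$ to $\cE$, because $\cD/\cE$ lies in the hook $(8|2)$. Hence it sends $\cD$ to $\cE_n$ for some $n$, and so $\cD/\cE_n$ lies in the same hook. It now suffices to prove that $\cE(V)=\cE_n(V)$ for large $n$.

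\step{Step 2: marked associators.}
Let $A$ be the free algebra of the subvariety $\Gamma z=0$, let $A_+$ be its augmentation ideal, and let $U'$ be the quotient of $U(A)$ by the values of $\Gamma$. Consider
\[
\widehat\cD=U'\otimes\Lambda^3A_+,\qquad \pi\colon\widehat\cD\to A,\quad u\otimes a\wedge b\wedge c\mapsto u(a,b,c),
\]
and let $\widehat\cE$ be the preimage of the image of $\cE$ in $A$. We claim that $\ker\pi$ is spanned over $U$ by the substitution instances of finitely many multilinear elements.

The bracketings of a word are the vertices of an associahedron. Its edges are the monomials with one marked associator, and expanding that associator is the boundary map. The span of all edges maps onto $\widehat\cD$. Take a chain of edges representing an element of $\ker\pi$. Its boundary is a consequence of the alternative laws and of $\Gamma z$. The consequences of the former are boundaries of chains that vanish in $\widehat\cD$. Those of the latter are boundaries of consequences of one marked version of $\Gamma z$. Subtracting these chains, we get a cycle. Associahedra are simply connected, so this cycle is a combination of boundaries of pentagons and squares. Pentagons are consequences of one element of degree four. Squares give $U$-multiples of the elements
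\begin{gather*}
R_{u'(a',b',c')}u\otimes a\wedge b\wedge c-L_{u(a,b,c)}u'\otimes a'\wedge b'\wedge c',\\
\gamma(b',c')u\otimes a\wedge b\wedge c-1\otimes u(a,b,c)\wedge b'\wedge c',
\end{gather*}
with $u,u'\in U'=U'_8$. This proves the claim.

\step{Step 3: a noetherian module.}
For even $v$, the symmetric polynomial $\Pi_3(v)$ of Lemma~\ref{lm:delta} acts on $\Lambda^3A_+$. It defines an operator $\tau_v$ on $\widehat\cD$ that commutes with $U$ and multiplies values on $\bO$ and $\bS$ by $\delta(v)^3$. Put $\tau_i=\tau_{v_i}$. Choose finitely many defining relations $\rho$ of $\cR$ in the generators $L_v,R_v,\tau_i$, including all $[\tau_i,\tau_j]$.

Fix $n$. Let $J_\ell\subset\widehat\cE(V)$ be the span of the elements
\[
u\,\tau_{i_1}\cdots\tau_{i_k}\,r(a_1,\ldots,a_m),\qquad u\in U,\quad k\le\ell,\quad m\le n,\quad r\in\widehat\cE(m),\quad a_i\in A_+(V),
\]
and let $J=\bigcup J_\ell$. For large $n$, the space $J_0$ contains $\ker\pi$ by Step 2. It also contains all $\rho\widehat\cD(V)$. Indeed, these are spanned by instances of the finitely many elements $\rho(T_{z_1}\cdots T'_{z_k}\otimes z\wedge z'\wedge z'')$ with $k\le8$, which belong to $\widehat\cE$. So $\widehat\cD(V)/J$ is an $\cR$-module. It is a quotient of $\cD(V)=U\cdot(V,V,V)$, hence finitely generated. By Lemma~\ref{lm:noeth}, its submodule $\widehat\cE(V)/J$ is finitely generated. Enlarging $n$, we may assume that $J=\widehat\cE(V)$.

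\step{Step 4: bounding the number of factors $\tau_i$.}
Write $r\in\widehat\cE(m)$, $m\le n$, as a sum of $N$ monomial terms $r_\alpha$, with $N$ independent of $r$. By Lemma~\ref{lm:legs}, $\tau_vr_\alpha=r_\alpha c_\alpha$ for some $c_\alpha\in\kk[L_v^{(i)},R_v^{(i)}]$. As $\tau_v$ commutes with the action on the legs, $\prod_\alpha(\tau_v-c_\alpha)$ kills $r$. So $\tau_i^Nr(a_1,\ldots,a_m)$ is a combination of elements $\tau_i^jr(a'_1,\ldots,a'_m)$ with $j<N$.

In a word of length $\ell\ge sN$, some $\tau_i$ occurs at least $N$ times. Since $[\tau_i,\tau_j]\widehat\cD(V)\subset J_0$, we may move these occurrences to the right modulo $J_{\ell-2}$, and then shorten the word. Hence $J=J_{sN}$. The image $\pi(J_{sN})$ is spanned by consequences of the polynomials $\pi(\tau_{z_1}\cdots\tau_{z_k}r)$ with $k\le sN$ and with new variables $z_i$. These have bounded degree and vanish on $\bO$ and $\bS$, which completes the proof.
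\end{proof}

\subsection{Engel algebras}
Let $\cG_k$ be the T-ideal generated by $\ad_v^kz$, and let $\cI$ be the T-ideal generated by $[[a,b],c]$.

\begin{lemma}\label{lm:nilp}
For every $k$ there is $n$ such that every product having at least $n$ factors in $\cI$ belongs to $\cG_k$.
\end{lemma}

\begin{proof}
We first show that $\cI$ is solvable modulo $\cG_k$. An associative Engel algebra is Lie nilpotent \cite{Ke80}. In an associative algebra, the $n$-th power of the ideal generated by triple commutators lies in the ideal generated by commutators of length $n+2$ \cite{GL}. So $\cI$ is nilpotent modulo $\cG_k+\cD$.

Next, factor out $\cG_k$ and the identities of $\bO$. The quotient lies in the hook $(8|0)$, so it suffices to consider eight generators. The nilradical of a finitely generated alternative PI-algebra is nilpotent \cite{Sh83}. Prime alternative algebras are associative or are orders in octonion algebras \cite[Ch.~9]{ZSSS}. By Posner's theorem, and since $M_2(\kk)$ is not Engel, the prime Engel ones are commutative. So $\cI$ is nilpotent in this quotient too. Thus $\cI$ is solvable modulo $\cG_k+\cN$, and $\cN$ is nilpotent \cite{ZS}.

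It now suffices to prove the following claim: if $J\subset\cI(B)$ is an ideal of an alternative algebra $B$ with $J^2=0$, then $T_J=L_J+R_J$ generates a nilpotent ideal of $U(B)$. Indeed, apply the claim along the derived series of $\cI$, whose terms are ideals. It shows that $T_{\cI}$ generates a nilpotent ideal of $U(\Alt/\cG_k)$. A product with $2^n$ factors in $\cI$ is obtained by applying an element of the $n$-th power of that ideal to one of the factors.

By \eqref{eq:LL}, $T_JU(B)\subset U(B)T_J$, so we must show that $T_J^n=0$ for some $n$. For $c,c'\in J$, the element $L_cL_{c'}=R_cR_{c'}=-\gamma(c,c')=\frac13D_{c,c'}$ is central, because $D_{c,c'}$ kills $B$. As in Lemma~\ref{lm:U}, for $n\ge3$ the space $T_J^n$ is spanned by the alternating products $L_{c_1}\cdots L_{c_{n-1}}T_{c_n}$. So it is enough to show that a long alternating product of the $\gamma(c_i,c_j)$ kills every $T_{[[a,b],c]}$.

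To do this, let $B$ be the superalgebra generated by even $a,b,c$ and an odd $\zeta$, subject only to $J^2=0$, where $J$ is the ideal of $\zeta$. Put $\beta=\gamma(\zeta,\zeta)$. We must show that $T_{[[a,b],c]}=0$ in $U(B)[\beta^{-1}]$. There we have
\[
L_\zeta^2=R_\zeta^2=-\beta,\qquad L_\zeta R_\zeta+R_\zeta L_\zeta=\beta,\qquad T_\eta=\beta^{-1}\gamma(\eta,\zeta)T_\zeta\quad\text{for odd }\eta\in J.
\]
For even $a$, identity \eqref{eq:D} gives $\gamma(a\zeta,\zeta)=\gamma(\zeta a,\zeta)$. So $T_{a\zeta}=T_{\zeta a}=p_aT_\zeta$ with $p_a$ central. Hence $\vartheta_a=\beta^{-1}\gamma(a,\zeta)=-\frac13\beta^{-1}D_{a,\zeta}$, and this element anticommutes with $L_\zeta$ and $R_\zeta$. Formula \eqref{eq:LL} for $T_aT_\zeta$ now gives
\[
T_a=p_a+\vartheta_aT_\zeta .
\]
We have $0=[L_a,R_a]=-\vartheta_a^2(L_\zeta R_\zeta-R_\zeta L_\zeta)$, and the last factor has square $-3\beta^2$. So $\vartheta_a^2=0$ for all even $a$, and the $\vartheta_a$ anticommute. Then each $[T_a,T'_b]$ is a multiple of $\beta\vartheta_a\vartheta_b$ and commutes with $L_c$ and $R_c$. Since $T_{[[a,b],c]}$ is a combination of such triple commutators, it vanishes.
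\end{proof}

Let $W=W(V)$ be the span of the elements
\[
(u,v,w),\qquad [[u,v],w],\qquad [u,v][u',v']+[u',v][u,v']
\]
with all arguments in $V$. It lies in $\cI$; for the last element, expand $[[uu',v],v']$. Put $\Omega=\Alt(V)/(W)$. This algebra is associative, commutators of its generators are central, and products of such commutators are alternating. So its character is bounded by that of $S(V)\otimes\Lambda(V)$, and $U(\Omega)$ lies in a hook by Lemma~\ref{lm:U}. For $a,b\in V+[V,V]$, the derivation $D_{a,b}$ kills $\Omega$, so it is central in $U(\Omega)$. By \eqref{eq:D} it is zero if $a,b\in[V,V]$. Hence the elements
\begin{equation}\label{eq:n}
T_v,\qquad T_{[u,v]},\qquad D_{u,v},\qquad D_{[u,v],w}\qquad(u,v,w\in V)
\end{equation}
span a Lie subalgebra that generates $U(\Omega)$.

For even skew-symmetric bilinear forms $\alpha,\alpha'$ on a superspace, write $\alpha*\alpha'=0$ if the identity $\alpha(a,b)\alpha'(a,b)=0$ holds in the super sense. Then $\alpha*\alpha=0$ means that $\alpha$ vanishes on the even part and is a symmetric form of rank at most one on the odd part. For odd variables $\xi,\eta$, put
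\[
\Theta_{ij}=D^{(i)}_{\xi,\xi}D^{(j)}_{\eta,\eta}-D^{(i)}_{\eta,\eta}D^{(j)}_{\xi,\xi}.
\]

\begin{lemma}\label{lm:match}
For all $k$, all $f\in\Alt(m)$ and all $i\ne j$, we have $f\Theta_{ij}^n\in\cG_k$ for large $n$.
\end{lemma}

\begin{proof}
We work modulo $\cG_k$. Every monomial then satisfies (E1), by induction on its degree. Indeed, at a point of the support of $w'w''$, the $T_v^{(l)}$ take one value $c'$ on the legs of $w'$ and one value $c''$ on those of $w''$. By \eqref{eq:push}, the nilpotent operator $\ad_v$ acts on $w'w''$ by a linear form with value $3(c'-c'')$, so $c'=c''$.

Let $V=\kk\xi\oplus\kk\eta$. The polynomials in $V,z_1,\ldots,z_m$ that are multilinear in the $z_l$ are filtered by the number of factors from $W$. This filtration is finite by Lemma~\ref{lm:nilp}. Treating the factors from $W$ as additional legs, we are reduced to proving, for every $m$, that $\Theta_{ij}$ is nilpotent on these polynomials modulo $(W)$. They then form a $U(\Omega)^{\otimes m}$-module generated by the monomials in the $z_l$. As $\Theta_{ij}$ is central in $U(\Omega)^{\otimes m}$, it suffices to consider these monomials.

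Let $C$ be the commutative algebra generated by the $T^{(l)}_{[a,b]}$ and $D^{(l)}_{a,b}$ with $a,b\in V$. Suppose that a character $\pi$ of $C$ with $\pi(\Theta_{ij})\ne0$ lies in the support of some monomial. By (E1), $\pi(T^{(l)}_{[a,b]})=\alpha(a,b)$ does not depend on $l$ or $T$. Put $\gamma_l(a,b)=\pi(\gamma^{(l)}(a,b))=-\frac13\pi(D^{(l)}_{a,b})$.

Call a monomial on a set of legs $\Sigma$ \emph{null} if it is killed by an element of $C\setminus\ker\pi$ acting on those legs. A monomial with a null submonomial is null. By Lemma~\ref{lm:legs} and the Leibniz rule, applying $T_{[a,b]}$ or $\gamma(a,b)$ to a monomial on $\Sigma$ amounts to acting by an element of $C$ with value $\alpha(a,b)$ or $\gamma_\Sigma(a,b)$, where $\gamma_\Sigma=\sum_{l\in\Sigma}\gamma_l$. If the monomial is not null, \eqref{eq:BK} gives $\gamma_\Sigma*\gamma_\Sigma=0$, so $\gamma_\Sigma$ has rank at most one.

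Colour each leg with $\gamma_l\ne0$ by the line $\kk\gamma_l$. The legs $i$ and $j$ have different colours. Take a non-null monomial with at least two colours on a minimal set $\Sigma$. It is a product, in some order, of monomials $w'$ on $\Sigma'$ and $w''$ on $\Sigma''$. Each has exactly one colour, and these colours differ. As $\gamma_\Sigma$ has rank at most one, we may assume $\gamma_{\Sigma'}=0$. Choose all this with $\Sigma'$ minimal. Then $w'$ has at least two legs, say $w'=w_1w_2$. By \eqref{eq:push}, our monomial is a combination of products of $w_a$ with a product of $w_b$ and $w''$, where $\{a,b\}=\{1,2\}$. If $w_b$ has a coloured leg, such a term is null by the minimality of $\Sigma$. Otherwise it is null by the minimality of $\Sigma'$. This is a contradiction. So $\Theta_{ij}$ vanishes on the support of every monomial, and the Nullstellensatz finishes the proof.
\end{proof}

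\subsection{A criterion for thinness}
We need a second condition on a module $\cK$.
\begin{enumerate}
\item[(E2)] For every multilinear $f\in\cK$ and all $i\ne j$, we have $f\,\Theta_{ij}^n\,\gamma^{(i)}(\xi,\xi)^4=0$ for some $n$.
\end{enumerate}

\begin{proposition}\label{prop:crit}
A finitely generated module $\cK$ satisfying \textup{(E1)} and \textup{(E2)} is thin.
\end{proposition}

\begin{proof}
\step{Step 1: a finite filtration.}
Every multilinear $f\in\cK$ vanishes when one argument lies in $\cG_k$, for some $k$. Indeed, by Lemma~\ref{lm:U}, $\cG_k$ is spanned by the elements $T_aT'_b\ad_v^kz$, and we can apply (E1) to the leg $z$ of $f(\ldots,T_aT'_bz,\ldots)$. Let $\cK^j(V)$ be the image in $\cK(V)$ of the part of $\cK(V\oplus W)$ of degree at least $j$ in $W$. By Lemma~\ref{lm:nilp} and finite generation, $\cK^j=0$ for large $j$.

For $g\in\cK(m)$, put $\cM_g=gU^{\otimes m}\otimes_{U^{\otimes m}}U(\Omega)^{\otimes m}$. A nonconstant monomial in $V$ has the form $uv$ with $u\in U$ and $v\in V$. By Lemma~\ref{lm:legs}, a monomial in $V\oplus W$ whose letters from $W$ are $c_1,\ldots,c_l$ is a sum of terms $w(u_1c_1,\ldots,u_lc_l)$. Substituting these into the generators of $\cK$, we see that $\cK^j/\cK^{j+1}$ is a quotient of a finite sum of functors $\cM_g\otimes W^{\otimes j}\otimes V^{\otimes(m-j)}$. By the Pieri rule, it suffices to show that $\cM_g$ is thin.

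\step{Step 2: the support of $\cM_g$.}
Filter $\cM_g$ by the number of factors \eqref{eq:n} applied to $g$. Then $\gr\cM_g$ is, functorially in $V$, a quotient algebra of
\[
C=S\bigl((V^{\oplus2}\oplus(\Lambda^2V)^{\oplus3}\oplus\Lambda^2V\otimes V)^{\oplus m}\bigr).
\]
The functor $\cM_g$ lies in a hook $(r|s)$. Fix $V=\kk^{r|s}$, and let $\pi$ be a homomorphism from $\gr\cM_g(V)$ to $\kk$. The relations used below are homogeneous in the elements \eqref{eq:n}, so they are satisfied by $\pi$.

By (E1), neither $\pi(T^{(i)}_v)$ nor $\alpha(u,v)=\pi(T^{(i)}_{[u,v]})$ depends on $i$ or $T$. Define forms $\gamma_i(a,b)=\pi(\gamma^{(i)}(a,b))=-\frac13\pi(D_{a,b}^{(i)})$ on $V\oplus[V,V]$, and extend $\alpha$ by zero. The relations \eqref{eq:BK} and $L_{[u,v]}^2=L_{[u,v]^2}=0$ give
\[
\alpha*\alpha=\alpha*\gamma_i=\gamma_i*\gamma_i=0.
\]
So every linear combination of $\alpha$ and $\gamma_i$ has rank at most one, and these two forms are linearly dependent. Since $\gamma_i$ has rank at most one and vanishes on $[V,V]\times[V,V]$, its kernel contains $[V,V]$.

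The forms $\gamma_i$ and $\gamma_j$ are linearly dependent too. Otherwise they are the squares of independent linear forms on the odd part of $V$. Choosing $\xi,\eta$ dual to these, we get $\pi(\Theta_{ij})\ne0$ and $\gamma_i(\xi,\xi)\ne0$, contrary to (E2). Thus $\alpha=c_0\phi^2$ and $\gamma_i=c_i\phi^2$ for one linear form $\phi$ on the odd part of $V$.

\step{Step 3: conclusion.}
Regard $c_0,\ldots,c_m$ as indeterminates, and map $C$ onto
\[
C'=S(V)\otimes\bigoplus_{n\ge0}\Lambda^{2n}V\otimes\kk[c_0,\ldots,c_m]_n
\]
by sending the elements \eqref{eq:n} on the $i$-th leg to $v$, $\ c_0\,u\wedge v$, $\ -3c_i\,u\wedge v$, and $0$. By Step 2, every $\pi$ factors through $C'$. As $C(V)$ is noetherian, the kernel $\mathfrak a$ of $C\to C'$ acts nilpotently on $\gr\cM_g(V)$, and the layers of the $\mathfrak a$-adic filtration are $C'$-modules generated in bounded degree. By the choice of $V$, the same holds for the functor $\gr\cM_g$. So $\ch\cM_g$ is bounded by $\ch C'$ times a finite sum of Schur functions. By the Pieri rule, $\cM_g$ is thin.
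\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thin}]
By Proposition~\ref{prop:fg} and Lemma~\ref{lm:U}, $\cE$ is a finitely generated module, and it satisfies (E1) by Proposition~\ref{prop:E1}. For large $k$, the latter proposition gives $\ad_v^k\cE=0$. Step 1 above, applied to $zf$ and $fz$ for the generators $f$, gives $\cG_k\cE=\cE\cG_k=0$. The split null extension of $\Alt/\cG_k$ by the bimodule $\cE$ therefore satisfies $\ad_v^{2k}=0$. So an element of $\cG_{2k}$ that is linear in $z_i$ vanishes when $z_i$ is replaced by an element of $\cE$. Now $f\Theta_{ij}^n\in\cG_{2k}$ by Lemma~\ref{lm:match}, and $\gamma(\xi,\xi)^4z_i$ lies in $\cE$, being a multiple of a value of $\Gamma z$. This proves (E2), and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Proof of the character formula}\label{sec:char}

It remains to compute the character of $\cD/\cE$. We compare this quotient with three spaces of operations.

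Let $\cP_0$ be the space of $G_2$-covariants that vanish on $\bH$. For $i=1,2$, let $\cP_i$ be the space of operations $\Phi$ on $\bS/\fe^{i+1}$ with entries in $\fe^i$ such that
\begin{itemize}
\item $\Phi$ commutes with $\sigma$ and with admissible automorphisms;
\item for a new variable $z_0$, every monomial of $\tr(\Phi z_0)$ has degree at least five in the off-diagonal coordinates.
\end{itemize}
These spaces are stable under substitutions, under multiplication operators, and under multiplication by $\delta(v)$, since none of these lowers the off-diagonal degree. Let $\cN'\subset\cN$ consist of the polynomials vanishing on $\bS/\fe^2$. By Lemma~\ref{lm:two} and Proposition~\ref{prop:K}, evaluation gives embeddings
\begin{equation}\label{eq:emb}
\cD/\cN\hookrightarrow\cP_0,\qquad \cN/\cN'\hookrightarrow\cP_1,\qquad \cN'/\cE\hookrightarrow\cP_2 .
\end{equation}

\begin{proposition}\label{prop:coker}
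The cokernels of the three maps \eqref{eq:emb} are thin.
\end{proposition}

\begin{proof}
Let $\Phi\in\cP_i$ be multilinear. For $i=1,2$ we extend it by zero to an operation on $\bO\times\bS/\fe^{i+1}$. We first find a polynomial $g\in\cD$ with $\Phi(z_1,\ldots,z_m)=g(\e_1,z_1,\ldots,z_m)$.

Assign Peirce components to $z_0,\ldots,z_m$. We claim that $\tr(\Phi z_0)$ is the value of an element of $K$. For $i=1,2$ this is Proposition~\ref{prop:K}, because a multilinear function of the entries is a multiple of their product. For $i=0$, the function $\tr(\Phi z_0)$ is a product of diagonal entries times an $SL_3$-invariant of vectors and covectors. This invariant is a combination of products of determinants and pairings. The products containing a determinant are values of elements of $K$. In the other products the coefficients add up to zero, because $\Phi$ vanishes on $\bH$. So their sum lies in the ideal generated by the $2\times2$ minors of the pairings, which are values of $\mu$. This proves the claim.

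Since $xx'=(\e_1,x,x')$, an element of $K$ is a combination of the alternating expressions $\tr((w_1,w_2,w_3)w_4)$. We may assume that $z_0$ occurs in $w_4$, and then rewrite the element as $\tr(g'z_0)$ with $g'$ in the associator ideal. Projecting $g'$ and its variables to their Peirce components and summing over all assignments, we obtain $g$, since the trace forms are nondegenerate.

Now let $v=\theta_1\e_1+\theta_2\e_2$ be generic. Substituting $\e_1=(v-\theta_2)/(\theta_1-\theta_2)$ gives
\[
\delta(v)^k\Phi(z)=\sum_jc_j(\theta_1,\theta_2)\,g_j(v,z),\qquad g_j\in\cD,
\]
with polynomials $c_j$. As $\Phi$ commutes with an automorphism exchanging $\e_1$ and $\e_2$, we also have $\Phi(z)=g(\e_2,z)$. So the same formula holds with $c_j(\theta_2,\theta_1)$, and we may take the $c_j$ symmetric. By equivariance and Lemma~\ref{lm:delta}, the formula holds for all generic $v$. By the same lemma, its right-hand side becomes the value of an element of $\cD$ after multiplication by a high power of $\delta(v)$. Hence $\delta(v)^k\Phi$ lies in the image of \eqref{eq:emb} for large $k$.

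Let $\mathcal Q$ be the cokernel and let $V=\kk^{8|2}$. By Lemmas~\ref{lm:delta} and~\ref{lm:noeth}, $\mathcal Q(V)$ is a finitely generated $\cR$-module. The central elements $\delta(v_i)^3$ act nilpotently on it, so it is finitely generated over $U$, which acts through $U_8$. As $\mathcal Q$ lies in the hook $(8|2)$, it is a finitely generated module. For diagonal $v$, the operator $t=T_v^{(l)}-T'^{(j)}_v$ has eigenvalues $0,\pm(\theta_1-\theta_2)$. So $\Phi t^{2k+1}=\delta(v)^k\Phi t$, and $\mathcal Q$ satisfies (E1). It satisfies (E2) because $\Gamma$ vanishes on $\bO$ and $\bS$. Proposition~\ref{prop:crit} applies.
\end{proof}

Put $\bar e_a=e_a-e_{a-1}+\cdots+(-1)^a$.

\begin{proposition}\label{prop:P}
We have $\ch\cP_0=\chi_\bO-\chi_\bH$, and
\[
\ch\cP_1\equiv h^2\Bigl(\sum_{k\ge1}e_{k+3}e_k-\bar e_3\Bigr),\qquad
\ch\cP_2\equiv\frac{h^2}2\Bigl(\sum_{k\ge3}e_k^2-\bar e_2^{\,2}\Bigr).
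\]
\end{proposition}

\begin{proof}
The algebra $\bH$ is the fixed subalgebra of an involution in $G_2$, and its automorphisms extend to $\bO$. So covariants of $\bO$ restrict to covariants of $\bH$. The restriction is onto, because covariants of matrices are generated by products and traces \cite{Pr}. This gives the first formula.

On $\fe^i/\fe^{i+1}$, admissible automorphisms act by matrix conjugation. Taking commutators with the two kinds of off-diagonal matrices acts on the coordinates by the odd derivations
\[
d_+\colon p,q\mapsto y,\ \ x\mapsto q-p,\ \ y\mapsto0;\qquad
d_-\colon p,q\mapsto x,\ \ y\mapsto p-q,\ \ x\mapsto0 .
\]
They anticommute and have square zero. An operation $\Phi$ commutes with admissible automorphisms exactly when its entries transform by the same rules. In terms of $\phi=\frac12(\Phi_{11}+\Phi_{22})$, this means that
\[
\Phi_{21}=d_+\phi,\qquad \Phi_{12}=d_-\phi,\qquad \Phi_{11}-\Phi_{22}=d_-d_+\phi,
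\]
with no condition on $\phi$. Such an operation commutes with $\sigma$ exactly when $\phi$ is fixed by the involution $p\leftrightarrow q$, $x\leftrightarrow y$, $\eps\leftrightarrow\eps'$, which we also call $\sigma$.

Let $\cA^{i,j}$ be the part of $\cA$ of degree $i$ in $x$ and $j$ in $y$; its character is $h^2e_ie_j$. The components of $d_+,d_-$ that lower the off-diagonal degree are $-\iota_x$ and $\iota_y$, where $\iota_x\colon x\mapsto p-q$ and $\iota_y\colon y\mapsto p-q$ are Koszul differentials. Put
\[
\mathcal Z_{a,b}=\ker\bigl(\iota_x\iota_y\colon\cA^{a+1,b+1}\to\cA^{a,b}\bigr)\oplus\bigoplus_{k\ge2}\cA^{a+k,b+k}.
\]
The degree condition defining $\cP_i$ says that $\Phi_{11},\Phi_{22}$ have off-diagonal degree at least five, and that $\Phi_{12},\Phi_{21}$ have degree at least four. Hence the coefficient of $\eps$ in $\phi$ identifies $\cP_1$ with $\mathcal Z_{3,0}$. The coefficient of $\eps\eps'$ identifies $\cP_2$ with the $(-1)$-eigenspace of $\sigma$ on $\mathcal Z_{2,2}$.

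Continue the map $\iota_x\iota_y\colon\cA^{a+1,b+1}\to\cA^{a,b}$ by the complex $\bigoplus_{i\le a,\,j\le b}\cA^{i,j}$ with differential $\iota_y-\iota_x$. The result is the tensor product of the algebra $S(V)$ generated by $p+q$ with a complex of finite modules over the algebra $S(V)$ generated by $p-q$. The latter complex becomes exact after inverting any nonzero $(p-q)(v)$, since both Koszul complexes are then split exact. Its homology is therefore finite-dimensional for each finite-dimensional even $V$. Its diagrams have a bounded number of rows, so that homology is a finite sum of Schur functors. Thus the image of $\iota_x\iota_y$ has character $\equiv h^2\bar e_a\bar e_b$, and
\[
\ch\mathcal Z_{a,b}\equiv h^2\Bigl(\sum_{k\ge1}e_{a+k}e_{b+k}-\bar e_a\bar e_b\Bigr).
\]

It remains to show that the graded trace of $\sigma$ on $\mathcal Z_{2,2}$ is $\equiv0$. Let $\psi_k$ be its graded trace on $\cA^{k,k}$. The involution $\sigma$ commutes with $\iota_y-\iota_x$, so by the same complex its trace on the image of $\iota_x\iota_y$ is $\equiv\psi_0+\psi_1+\psi_2$. It anticommutes with $\iota_x\iota_y$, so its trace on $\mathcal Z_{2,2}$ is $\equiv\sum_{k\ge0}\psi_k$. This is the trace of $\sigma$ on all of $\cA$, namely
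\[
\prod_i\frac{(1+t_i)(1-t_i)}{(1-t_i)(1+t_i)}=1=h\sum_k(-1)^ke_k\equiv0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:thin}, Proposition~\ref{prop:coker} and Lemma~\ref{lm:proper}, we have $\ch\cE\equiv0$, $\ \ch\cN\equiv\ch\cP_1+\ch\cP_2$, and $\ch(\cD/\cN)\equiv\ch\cP_0$. By Proposition~\ref{prop:P}, $\ch\cP_1+\ch\cP_2\equiv h^2\nu$. Finally, $\Alt/\cD$ is the free associative algebra, whose character is $1/(1-e_1)$.
\end{proof}

\section{The remainder term}\label{sec:rest}

The ideal $\cE$ is not zero. The iterated commutators $\ad_\xi^n\xi$ of one odd variable are nonzero for all $n$ \cite{SZ}. For large $n$ they vanish in associative algebras and in $\bO$. They also vanish in $\bS$, because $\ad_\xi^2$ is zero there modulo the nilpotent ideal of odd coordinates. So $\cE$ contains a proper skew-symmetric element of every large degree, and $\dim\cE(n)\ge(1-o(1))2^n$. In this sense Theorem~\ref{th:thin} cannot be improved.

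Our proof gives no explicit value for the constant $c$ and does not determine the remainder in \eqref{eq:main}. The question that is left is to find the multiplicities of the diagrams that differ from a single column by a bounded number of boxes. For the columns themselves, the answer is contained in \cite{SZ}.

\end{document}
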